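# A short proof of the oracle inequality for functional linear regression with functional output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chagny, Meynaoui and Roche prove an oracle inequality for principal component regression with functional output and a data-driven dimension. We give a short, self-contained proof for the same estimator and penalty. It uses one deterministic comparison and one moment bound. It also improves the leading constant from $1+\zeta$ to $1$ and the noise moment condition from $p>6$ to $p>4$. A separate section shows that their fixed-dimension risk bound is false as printed, and proves a corrected version without contour integrals.

## 1. The theorem

Let $\mathbb H$ be a real separable Hilbert space, such as $L^2[0,1]$. We observe $n$ independent copies $(X_i,Y_i)$ of
$$Y=SX+\varepsilon .$$
Here $S$ is Hilbert–Schmidt, and $\varepsilon$ is centered and independent of $X$. Put $\sigma^2=\mathbb E\|\varepsilon\|^2$ and $\tau_p=\mathbb E\|\varepsilon\|^p$. With $(y\otimes x)f=\langle x,f\rangle y$, set
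$$\hat\Gamma=\frac1n\sum_i X_i\otimes X_i,\qquad \hat\Delta=\frac1n\sum_i Y_i\otimes X_i,$$
$$\|U\|_n^2=\frac1n\sum_i\|UX_i\|^2,\qquad \gamma_n(U)=\frac1n\sum_i\|Y_i-UX_i\|^2 .$$

Let $(\hat\varphi_j)$ be an orthonormal eigenbasis of $\hat\Gamma$, with eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$. Let $\hat P_m$ be the projection onto its first $m$ vectors. The estimators and the penalty are
$$\hat S_m=\hat\Delta\sum_{j\le m,\ \hat\lambda_j>0}\hat\lambda_j^{-1}\,\hat\varphi_j\otimes\hat\varphi_j,\qquad \operatorname{pen}(m)=8(1+\delta)\frac{\sigma^2m}{n},\quad\delta>0 .$$
The selected dimension $\hat m$ minimizes $\gamma_n(\hat S_m)+\operatorname{pen}(m)$ over $1\le m\le N_n$.

The main theorem of [CMR], which gives the adaptivity in its title, is its Theorem 3. It says that if $\tau_p<\infty$ for some $p>6$ and $N_n\le n/\ln^2 n$, then for every $\zeta>0$,
$$\mathbb E\|S-\hat S_{\hat m}\|_n^2\le\min_{m\le N_n}\Big\{(1+\zeta)\,\mathbb E\|S-S\hat P_m\|_n^2+(2+\zeta)\operatorname{pen}(m)\Big\}+\frac{C'}n. \tag{1}$$
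In [CMR], $\hat S_m$ is written $\hat S_{m,\infty}$ and $S\hat P_m$ is written $\hat\Pi^{op}_{m,\infty}S$.

We prove the following, which implies (1) for all $\zeta>0$ at once.

**Theorem 1.** *Suppose $\tau_p<\infty$ for some $p>4$. For all $n$, $N_n$, $S$ and every law of $X$,*
$$\mathbb E\|S-\hat S_{\hat m}\|_n^2\le\min_{m\le N_n}\Big\{\mathbb E\|S-S\hat P_m\|_n^2+2\operatorname{pen}(m)\Big\}+\frac Kn,$$
*where $K=0$ if $\sigma=0$, and otherwise*
$$K=\frac{2p^{p/2}\,\tau_p}{(\delta\sigma^2)^{p/2-1}\,(1-2^{1-p/4})}.$$

### Earlier proofs

The only proof of (1) that I know is the one in [CMR]. It follows the scalar-output arguments of Baraud [B] and Brunel, Mas and Roche [BMR]. For a recent scalar-output result of the same type, under $p>4$, see [Sp].

That proof bounds the loss by suprema of an empirical process. It then imports a Talagrand-type moment inequality for such suprema [B, Theorem 5.2], estimates its two terms using truncation, derives a tail bound, integrates it, and sums over all models.

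As written, it also has two gaps. Lemma 9 of [CMR] concerns finite-dimensional subspaces but is applied to an infinite-dimensional one. The threshold supplied by its Lemma 8 suffices only for $\zeta\ge2$.

### What is new

We compare the selected dimension directly with a fixed one, so no empirical process appears. The only random quantities left are quadratic forms in the noise. The moment bound they need is proved below from Taylor's formula. No concentration theorem, truncation or tail integration is used, and nothing is quoted from the papers above.

The ingredients have classical sources. Treating underfitting and overfitting separately is standard for ordered models (see [Sh, Kn]). Inequality (5) below is the Hilbert-space form of a known martingale inequality [R, RX]. Inequality (6) is a vector form of Whittle's inequality [Wh], which Li [L] used in model selection.

## 2. Proof of Theorem 1

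Condition on $X_1,\dots,X_n$. The $\varepsilon_i$ remain independent with the same law.

### Step 1: coordinates

Define $u_j\in\mathbb R^n$ by $u_{ji}=\langle X_i,\hat\varphi_j\rangle/(n\hat\lambda_j)^{1/2}$ if $\hat\lambda_j>0$, and $u_j=0$ otherwise. The nonzero $u_j$ are orthonormal. Put
$$\theta_j=\hat\lambda_j^{1/2}S\hat\varphi_j,\qquad e_j=\frac1{\sqrt n}\sum_iu_{ji}\varepsilon_i,\qquad z_j=\frac1{\sqrt n}\sum_iu_{ji}Y_i=\theta_j+e_j .$$
Then $SX_i=\sqrt n\sum_ju_{ji}\theta_j$ and $\hat S_kX_i=\sqrt n\sum_{j\le k}u_{ji}z_j$. Orthonormality gives
$$\gamma_n(\hat S_k)=\gamma_n(0)-\sum_{j\le k}\|z_j\|^2,\qquad \|S-\hat S_k\|_n^2=B_k+V_k, \tag{2}$$
where
$$B_k=\sum_{j>k}\|\theta_j\|^2=\|S-S\hat P_k\|_n^2,\qquad V_k=\sum_{j\le k}\|e_j\|^2 .$$

### Step 2: a deterministic comparison

Fix $m\le N_n$ and put $W_d=n(V_{m+d}-V_m)$. We claim that
$$\|S-\hat S_{\hat m}\|_n^2\le B_m+\tfrac32\operatorname{pen}(m)+3V_m+\frac2n\sum_{d=1,2,4,8,\dots}\big(W_d-(1+\delta)\sigma^2d\big)_+ . \tag{3}$$

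Write $k=\hat m$. Let $b$, $v$, $z$ be the sums of $\|\theta_j\|^2$, $\|e_j\|^2$, $\|z_j\|^2$ over $\min(k,m)<j\le\max(k,m)$.

*Case $k\le m$.* Since $k$ minimizes the criterion, (2) gives $z\le\operatorname{pen}(m)$. Since $\theta_j=z_j-e_j$, we have $b\le\frac32z+3v$. Hence
$$B_k+V_k=B_m+b+V_k\le B_m+\tfrac32\operatorname{pen}(m)+3V_m .$$

*Case $k>m$.* Now (2) gives $\operatorname{pen}(k-m)\le z\le2b+2v$. Hence
$$B_k+V_k=B_m+V_m+v-b\le B_m+V_m+2v-\tfrac12\operatorname{pen}(k-m).$$
Let $d$ be the power of two with $k-m\le d<2(k-m)$. Then $v\le W_d/n$ and $\frac12\operatorname{pen}(k-m)\ge2(1+\delta)\sigma^2d/n$. This proves (3).

### Step 3: a moment bound

We have
$$W_d=\sum_{i,l}A_{il}\langle\varepsilon_i,\varepsilon_l\rangle,\qquad A=\sum_{m<j\le m+d}u_ju_j^{\top}. \tag{4}$$
The matrix $A$ is an orthogonal projection of rank at most $d$. So $\sum_{i,l}A_{il}^2\le d$ and $\mathbb EW_d\le\sigma^2d$.

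Let $q=p/2>2$ and write $|Z|_q=(\mathbb E\|Z\|^q)^{1/q}$. Real or Hilbert-valued martingale differences $D_i\in L^q$ satisfy
$$\Big|\sum_iD_i\Big|_q^2\le(q-1)\sum_i|D_i|_q^2. \tag{5}$$

To prove this, suppose $\mathbb E[D\mid M]=0$ and $|M|_q>0$, and put $g(t)=\mathbb E\|M+tD\|^q$. Jensen's inequality gives $g(t)\ge g(0)>0$ for all real $t$, so $g'(0)=0$. Differentiating twice and applying Hölder's inequality,
$$g''(t)\le q(q-1)\,\mathbb E\big[\|M+tD\|^{q-2}\|D\|^2\big]\le q(q-1)\,g(t)^{1-2/q}\,|D|_q^2 .$$
Therefore $(g^{2/q})''\le\frac2q\,g^{2/q-1}g''\le2(q-1)|D|_q^2$. Taylor's formula gives
$$|M+D|_q^2\le|M|_q^2+(q-1)|D|_q^2 .$$
This also holds when $M=0$, and (5) follows by induction.

Now write $W_d-\mathbb EW_d=\sum_iD_i$, with martingale differences
$$D_i=A_{ii}(\|\varepsilon_i\|^2-\sigma^2)+2\Big\langle\varepsilon_i,\sum_{l<i}A_{il}\varepsilon_l\Big\rangle .$$
Put $s=\tau_p^{1/p}$. Independence, (5) applied to the inner sum, and Cauchy–Schwarz give
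$$|D_i|_q\le2s^2\Big(|A_{ii}|+\sqrt{q-1}\,\Big(\sum_{l<i}A_{il}^2\Big)^{1/2}\Big)\le2s^2\sqrt q\,\Big(\sum_lA_{il}^2\Big)^{1/2}.$$
A second application of (5) yields
$$|W_d-\mathbb EW_d|_q\le p\,s^2\sqrt d. \tag{6}$$

### Step 4: conclusion

If $\sigma=0$, then (3) already gives the theorem. Otherwise use $(x-a)_+\le|x|^q/a^{q-1}$ with $x=W_d-\mathbb EW_d$ and $a=\delta\sigma^2d$. By (6),
$$\mathbb E\big(W_d-(1+\delta)\sigma^2d\big)_+\le\frac{p^{p/2}\tau_p}{(\delta\sigma^2)^{p/2-1}}\;d^{\,1-p/4}.$$
Since $p>4$, these bounds form a convergent geometric series over $d=1,2,4,\dots$. So the last term of (3) has mean at most $K/n$.

Also $3\,\mathbb EV_m\le3\sigma^2m/n\le\frac38\operatorname{pen}(m)$. The conditional risk is therefore at most $B_m+2\operatorname{pen}(m)+K/n$. Integrate over the design and minimize over $m$. ∎

This completes the proof of the main theorem.

## 3. Supplement: the fixed-dimension bound

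The other upper bound in [CMR], its Theorem 1, concerns $\hat S_{m_1,m_2}=\hat P_{m_2}\hat S_{m_1}$ and the risk
$$\operatorname{MSPE}=\mathbb E\|(\hat S_{m_1,m_2}-S)X_{n+1}\|^2 .$$
It is not needed for (1), and it is false as printed. We give a counterexample and then a corrected version. We do not revisit the minimax lower bound of [CMR].

Let $X=\sum_j\lambda_j^{1/2}\xi_j\varphi_j$ be centered, with covariance $\Gamma=\sum_j\lambda_j\varphi_j\otimes\varphi_j$. Let $P_m$ project onto $\varphi_1,\dots,\varphi_m$, and put $T=S\Gamma^{1/2}$. The assumptions of [CMR] are:

- **A1.** $\sum_{j,r}\eta(j)\psi(r)\langle T\varphi_j,\varphi_r\rangle^2\le R^2$, where $\eta(j)\asymp j^\alpha$ or $e^{j^\alpha}$, and $\psi(j)\asymp j^\beta$ or $e^{j^\beta}$, with $\alpha,\beta>0$.
- **A2.** $\lambda_j\psi(j)\ge1$.
- **A3.** $(\lambda_j)$ is positive and convex.
- **A4.** $j\lambda_j\max(1,\ln^{1+\gamma}j)$ decreases, for some $\gamma>0$.
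- **A5.** $\mathbb E\xi_j^{2l}\le l!\,b^{l-1}$ for all $j,l\ge1$.
- **A6.** The $\xi_j$ are independent.

We read A6 as mutual independence. It is worded pairwise in [CMR], but the proof there factors moments involving three scores.

The printed claim is that, for all $n,m_1,m_2$,
$$\operatorname{MSPE}\le\frac{\sigma^2m_1}n+3\|T-P_{m_2}TP_{m_1}\|_{HS}^2+\text{explicit finite remainders}.$$

Put
$$\mathcal V_m=\sum_{j\le m,\ \hat\lambda_j>0}\frac{\langle\Gamma\hat\varphi_j,\hat\varphi_j\rangle}{\hat\lambda_j}.$$
If $S=0$, or if $\hat\lambda_{m_1}>0$ almost surely, averaging over the noise gives
$$\operatorname{MSPE}=\mathbb E\|(S-\hat P_{m_2}S\hat P_{m_1})\Gamma^{1/2}\|_{HS}^2+\frac1n\mathbb E\big[\|\hat P_{m_2}\varepsilon_1\|^2\,\mathcal V_{m_1}\big]. \tag{7}$$

### 3.1 A counterexample

**Proposition 2.** *For every $\beta>1$ there is a model satisfying A1–A6 with $\psi(j)=e^{j^\beta}$, in which $\operatorname{MSPE}=\infty$ for all $n,m_1,m_2$.*

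*Proof.* Take $S=0$, $\varepsilon=\pm\varphi_1$ and $\lambda_j=e^{-j^\beta}$. For $j\ge2$, let $\xi_j$ be $0$ with probability $1/2$, and $\pm\sqrt2$ otherwise. Let $\xi_1=\pm\kappa\lambda_J^{1/2}$, where $\mathbb P(J=j)=2^{-j}$ and $\kappa$ normalizes the variance. All signs are fair and all choices are independent. The scores are bounded and $\lambda_{j+1}\le\lambda_j/e$, so A1–A6 hold with $\gamma=1$.

With probability at least $8^{-jn}$, all $n$ observations have $J=j$ and $\xi_2=\dots=\xi_{2j}=0$. On this event, for large $j$,
$$a:=\langle\hat\Gamma\varphi_1,\varphi_1\rangle=\kappa^2\lambda_1\lambda_j,\qquad \operatorname{Tr}\hat\Gamma\le a+2\sum_{k>2j}\lambda_k\le\tfrac32a .$$
Hence $a\le\hat\lambda_1\le\frac32a$ and $a\le\hat\lambda_1\langle\hat\varphi_1,\varphi_1\rangle^2+a/2$. It follows that $\langle\hat\varphi_1,\varphi_1\rangle^2\ge1/3$. By (7),
$$\operatorname{MSPE}\ge\frac{2}{27\kappa^2n}\,8^{-jn}e^{j^\beta}.$$
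Let $j\to\infty$. ∎

### 3.2 A corrected bound

Put $\ell_m=\ln(em)$ and $t_m=\sum_j\min(\lambda_j,\lambda_m)$. Below, $c$, $c_1$ and $C$ are positive constants depending only on $(\lambda_j)$, $b$, $\eta$ and $\psi$.

**Theorem 3.** *Assume A1, A2 and A4–A6, with $\psi$ polynomial, or exponential with $\beta\le1$. Suppose $m_1\ell_{m_1}\le cn$, and either $m_2\ell_{m_2}\le cn$ or $m_2=\infty$. Then*
$$\operatorname{MSPE}\le\frac{\sigma^2m_1}n+3\|T-P_{m_2}TP_{m_1}\|_{HS}^2+C\big(r_1+r_2+r_3+\|S\|_{HS}^2e^{-cn}\big),$$
*where*
$$r_1=\frac{\sigma^2m_1^2\ell_{m_1}}{n^2},\qquad r_2=\frac{m_1\ell_{m_1}\lambda_{m_1}}n\Big(\|S\|_{HS}^2+m_1\sum_{j>m_1/2}\|S\varphi_j\|^2\Big),$$
$$r_3=\frac{R^2}n\Big(t_{m_2}+\frac{m_2^2\ell_{m_2}}{\psi(\lceil m_2/2\rceil)}\Big)\quad\text{(with $r_3=0$ if $m_2=\infty$).}$$

For large $n$, this range contains the one that [CMR] uses, namely $m_1\le n/\ln^2n$ and $m_2=\infty$.

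For $m_1,m_2\ge2$, our remainders are at most constant multiples of the printed ones under two conditions:

- $t_m=O(m\lambda_m)$. This is used in [CMR] through its Lemma 3.
- $\sum_j\ln(j)\|S\varphi_j\|^2<\infty$. Without this, $r_2$ may exceed the printed term $Cm_1^2\lambda_{m_1}/n$ by a factor of at most $\ell_{m_1}$. It is still $o(m_1/n)$ as $m_1\to\infty$, by A4.

The proof in [CMR] uses contour integrals and estimates from [CM]. Related high-probability bounds for scalar output, with unspecified leading constants, are in [HW, KFBLW]. We use the weighted norms of [HW, Wa] and a Sylvester equation in the style of [DK]. The exact leading variance term comes from a determinant comparison.

**Proof.** Fix $m$ with $m\ell_m\le cn$, where $c$ is small. Write $P=P_m$, $\hat P=\hat P_m$, $Q=I-P$, $\hat Q=I-\hat P$ and $E=\hat\Gamma-\Gamma$. Put $\mu=m\lambda_m/(m+\frac12)$ and
$$G=\Gamma+\lambda_mI,\qquad H=|\Gamma-\mu I|,\qquad \omega=\|G^{-1/2}EG^{-1/2}\|,\qquad \rho=\|H^{-1/2}EH^{-1/2}\| .$$
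By A4, $j\lambda_j$ decreases, so $\lambda_{m+1}<\mu<\lambda_m$. Also $H\le G$, so $\omega\le\rho$.

**(a) Probability estimates.** We quote one result, [KL, Theorem 9]. Let $Z$ be a centered Hilbert-valued vector with trace-class covariance $\Sigma$. Suppose $\|\langle Z,u\rangle\|_{\psi_2}\le L\|\langle Z,u\rangle\|_{L^2}$ for all $u$. Then for $t\ge1$, with probability at least $1-e^{-t}$, its sample covariance satisfies
$$\|\hat\Sigma-\Sigma\|\le C_L\|\Sigma\|(\sqrt y+y),\qquad y=\frac{\operatorname{Tr}\Sigma/\|\Sigma\|+t}n .$$
By A5 and A6, this applies to every bounded linear image of $X$, with $L$ depending only on $b$.

By A4 and comparison with an integral, $t_m\le Cm\ell_m\lambda_m$. The covariance of $G^{-1/2}X$ has norm in $[\frac12,1]$ and trace at most $t_m/\lambda_m$. The covariance of $H^{-1/2}X$ has eigenvalues
$$\frac{\lambda_j}{|\lambda_j-\mu|}\le\frac{m+\frac12}{|j-m-\frac12|},$$
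and these are at most $3\lambda_j/\lambda_m$ for $j>2m$. So its norm is at most $2m+1$ and its trace is at most $Cm\ell_m$. With $\Omega=\{\omega\le1/8\}$, we obtain
$$\mathbb E\omega^2\le\frac{Ct_m}{n\lambda_m}\le\frac{Cm\ell_m}n,\qquad \mathbb E\rho^2\le\frac{Cm^2\ell_m}n,\qquad \mathbb P(\Omega^c)\le e^{-c_1n}. \tag{8}$$

On $\Omega$, the min–max principle gives $\hat\lambda_m\ge\frac34\lambda_m$ and $\hat\lambda_{m+1}\le\frac54\lambda_m$. Moreover $G\le\frac87(\hat\Gamma+\lambda_mI)$. Hence, as quadratic forms,
$$G\le2\Gamma\ \text{ on }\operatorname{ran}P,\qquad G\le3\hat\Gamma\ \text{ on }\operatorname{ran}\hat P,\qquad G\le3\lambda_mI\ \text{ on }\operatorname{ran}\hat Q. \tag{9}$$

**(b) The variance.** First we bound $\mathbb E\hat\lambda_m^{-2}$. Split the scores into consecutive blocks of length $m$. Call a block good if its sample covariance is at least $I/2$. Blocks are good independently, each with probability at least $1-e^{-c_1n}$.

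If block $l$ is good, then $\hat\lambda_m\ge\lambda_{lm}/2\ge e^{-lm}/C$, by min–max, A2 and the condition on $\psi$. Summing over the first good block shows that $\hat\lambda_m>0$ almost surely, and
$$\mathbb E\hat\lambda_m^{-2}\le C\sum_{l\ge1}e^{2lm-c_1n(l-1)}\le Ce^{2m}. \tag{10}$$

Now consider the $m\times m$ matrices
$$M_{jk}=\frac{\langle\Gamma\hat\varphi_j,\hat\varphi_k\rangle}{(\hat\lambda_j\hat\lambda_k)^{1/2}},\qquad N_{jk}=\frac{\langle\hat\Gamma\varphi_j,\varphi_k\rangle}{(\lambda_j\lambda_k)^{1/2}} .$$
We have $\operatorname{Tr}M=\mathcal V_m$ and $\mathbb E\operatorname{Tr}N=m$. By interlacing,
$$\det M\le\prod_{j\le m}\frac{\lambda_j}{\hat\lambda_j},\qquad\det N\le\prod_{j\le m}\frac{\hat\lambda_j}{\lambda_j},\qquad\text{so}\quad\det M\,\det N\le1 .$$

On $\Omega$, (9) gives $\|M-I\|\le3\omega$ and $\|N-I\|\le2\omega$. There we apply $x\le1+\ln x+(x-1)^2$, valid for $x\ge\frac12$, to all eigenvalues of $M$ and $N$. This gives, everywhere,
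$$\mathcal V_m+\operatorname{Tr}N\le2m+13m\omega^2+(\mathcal V_m+\operatorname{Tr}N)\mathbf 1_{\Omega^c}.$$
We have $\mathcal V_m\le m\lambda_1/\hat\lambda_m$ and $\mathbb E(\operatorname{Tr}N)^2\le Cm^2$. By (10) and Cauchy–Schwarz, the last term has mean at most $Cme^{m-c_1n/2}\le Cm/n$. Thus
$$\mathbb E\mathcal V_m\le m+Cm^2\ell_m/n. \tag{11}$$

**(c) The bound $\|\hat P-P\|\le2\rho$.** The ranks are equal, so $s:=\|\hat P-P\|=\|P\hat Q\|\le1$. We may assume $\rho\le\frac12$ and $s>0$. Then $\hat\Gamma\le\mu I$ on $\operatorname{ran}Q$, so $\hat\lambda_{m+1}\le\mu$.

Choose unit singular vectors $u\in\operatorname{ran}P$ and $v\in\operatorname{ran}\hat Q$ with $Pv=su$ and $\hat Qu=sv$. Put
$$a=\langle(\Gamma-\mu I)u,u\rangle>0,\qquad a'=\langle(\mu I-\hat\Gamma)v,v\rangle\ge0,\qquad h=\langle Hv,v\rangle .$$
Then $\langle Eu,v\rangle=-s(a+a')$. Since $H=(\Gamma-\mu I)(2P-I)$,
$$h=2s^2a+a'+\langle Ev,v\rangle\le2(a+a')+h/2 .$$
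Therefore $s(a+a')\le\rho\sqrt{ah}\le2\rho(a+a')$, as claimed.

**(d) The bias.** Work on $\Omega$. Let $P'$ project onto the $\varphi_j$ with $\lambda_j\ge2\lambda_m$. These include all $j\le m/2$. The operator $F=\Gamma^{1/2}P'\hat Q$ satisfies
$$F=\Gamma^{-1}F\,\hat\Gamma\hat Q-\Gamma^{-1/2}P'E\hat Q .$$
By (9), $\|F\|\le\frac58\|F\|+\omega\sqrt{9\lambda_m/2}$. Hence $\|F\|\le6\omega\sqrt{\lambda_m}$.

Put $\mathcal D_m=\hat P-P$, so that $P'\mathcal D_m=-P'\hat Q$. By (9) and (c),
$$\|P'\mathcal D_m\Gamma^{1/2}\|\le\|P'\hat Q\|\,\|\hat Q\Gamma^{1/2}\|\le8\omega\sqrt{\lambda_m},$$
$$\|\mathcal D_m\Gamma^{1/2}\|\le\|F\|+2\rho\sqrt{2\lambda_m}\le9\rho\sqrt{\lambda_m}.$$
Split $S=SP'+S(I-P')$ and $T=P'T+(I-P')T$. By A1 and A2, $\|\Gamma^{-1/2}P'T\|_{HS}\le CR$ and $\|(I-P')T\|_{HS}^2\le CR^2/\psi(\lceil m/2\rceil)$. Hence
$$\|S\mathcal D_m\Gamma^{1/2}\|_{HS}^2\le C\lambda_m\Big(\omega^2\|S\|_{HS}^2+\rho^2\sum_{j>m/2}\|S\varphi_j\|^2\Big), \tag{12}$$
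$$\|\mathcal D_mT\|_{HS}^2\le CR^2\Big(\lambda_m\omega^2+\frac{\rho^2}{\psi(\lceil m/2\rceil)}\Big). \tag{13}$$
Off $\Omega$, both left sides are at most $\lambda_1\|S\|_{HS}^2$.

Finally, with $\mathcal D_\infty=0$,
$$(S-\hat P_{m_2}S\hat P_{m_1})\Gamma^{1/2}=(T-P_{m_2}TP_{m_1})-\hat P_{m_2}S\mathcal D_{m_1}\Gamma^{1/2}-\mathcal D_{m_2}TP_{m_1}.$$
The squared norm of this sum is at most three times the sum of the squared norms. Apply (12) with $m=m_1$ and (13) with $m=m_2$, and take expectations using (8). Together with (7) and (11), this proves Theorem 3. ∎
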